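# Inverse problems in almost every background

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study inverse boundary value problems in which the unknown is a perturbation of a known background medium. Our results hold for almost every background, in the sense of a random series of arbitrarily small amplitude and arbitrarily high finite smoothness.

We first show that finite box-counting dimension of the prior gives Hölder stability from finitely many prescribed measurements. No manifold structure is needed, and neither the forward map nor its differential is assumed to be injective. For Calderón's problem this covers polyhedral partitions with arbitrary degenerations, in every dimension. For the Gel'fand–Calderón problem, one positive voltage and any $2n+1$ independent sensors suffice for a prior of dimension $n$, and this number is optimal.

We then prove a uniqueness result for an infinite-dimensional prior. In almost every background, one arbitrary nonconstant solution, observed on an arbitrary open part of the boundary, determines every compactly supported piecewise analytic perturbation of the conductivity with unknown piecewise smooth interfaces.

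## 1. Introduction

Many inverse problems amount to solving
$$F(\text{background}+p)=y$$
for $p$. Here $F$ is a nonlinear measurement map, the background is known, and $p$ is known to lie in a set $K$, the prior. For general priors the stability is at best logarithmic [21]. One would like to know which priors do better, and how few measurements they require.

Lipschitz stability holds for piecewise constant conductivities on a known partition [5] and for nondegenerate polygonal or polyhedral inclusions [7, 9]. Alberti, Arroyo and Santacesaria [1] placed such results in a common framework. If $K$ is a compact subset of a finite-dimensional manifold, and both $F$ and its differential are injective, then finitely many measurements give stability. They asked what happens when the manifold structure breaks down, as for degenerate polygons, and when the differential is not injective.

Cârstea [11] removed the assumption on the differential when the data depend analytically on the parameters. Random measurements reduce the amount of data to $2n+1$ numbers for analytic models [2], and to a single experiment for $C^1$ models of $W^{2,\infty}$ conductivities [3]. Harrach [15] showed that one generic current determines piecewise polynomial conductivities on polyhedral partitions. To our knowledge, no Hölder estimate is available that is uniform as shapes degenerate. Uniqueness for general inclusions [18] and for piecewise analytic conductivities [19] uses infinitely many measurements. The classical results with one or two measurements concern special shapes [13, 25].

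In this paper the measurements are prescribed and the background is generic. Our findings are the following.

- **Dimension alone gives stability.** Priors of finite box-counting dimension are recovered with Hölder stability from finitely many measurements (Theorems 2.2, 3.1 and 3.3). Finite dimension is also necessary. This answers both questions of [1] for almost every background.
- **One measurement determines a piecewise analytic perturbation.** The interfaces may have any shape and topology, and the boundary datum is any nonconstant one (Theorem 3.2). In particular, the one-measurement problem for smooth inclusions has a unique solution in almost every background.

The constant background is not covered. In the generality stated here both conclusions are false for it (Section 4).

The mechanism is that the derivative of the boundary data with respect to the background is an *interior* quantity, which depends on $p$ in a stable way. Hence the backgrounds that confuse two given unknowns form a set of large codimension, and a small family of pairs cannot fill a set of positive measure.

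The covering argument is modelled on the embedding theorems of [17, 24], where the measurement map is random. That perturbations of the medium reveal interior data is the principle of hybrid imaging [6]. Theorem 3.2 is related to the observation of Alessandrini and Isakov [4] that an invisible interface must be analytic; see also [10]. There the interface is rough, whereas here the roughness lies in the surrounding medium.

Section 2 contains the abstract results, Section 3 the applications, and Section 4 examples and counterexamples. The abstract results are proved in Section 5 and the applications in Sections 6–8. Section 9 lists open questions. A doubling estimate is proved in the appendix.

## 2. Abstract stability results

### 2.1. Stability with finite measurements

Let $(K,\operatorname{dist})$ be a bounded metric space. If $\mathcal N(\varepsilon)$ is the least number of sets of diameter at most $\varepsilon$ that cover $K$, we put
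$$\dim K=\limsup_{\varepsilon\to0}\frac{\log \mathcal N(\varepsilon)}{\log(1/\varepsilon)}.$$
The background is described by a point $\xi\in\Xi=[-1,1]^{\mathbb N}$. We equip $\Xi$ with the product topology and the completed product $\mathbb P$ of the uniform probability measures. The data are $F(p,\xi)\in\mathbb R^m$.

**Hypothesis 2.1.** The map $F\colon K\times\Xi\to\mathbb R^m$ is continuous, and there are an integer $D\ge1$ and constants $L,a\ge1$, $c>0$ such that:

1. $|F(p,\xi)-F(q,\xi)|\le L\operatorname{dist}(p,q)$;
2. $F(p,\cdot)$ is $C^2$ in every finite group of variables, with first and second partial derivatives bounded by $L$;
3. if $t=\operatorname{dist}(p,q)>0$, $\Phi=F(p,\cdot)-F(q,\cdot)$ and $\xi\in\Xi$, there are indices $i_1,\dots,i_D\le Lt^{-a}$ with
$$|\partial_{i_1}\Phi(\xi)\wedge\dots\wedge\partial_{i_D}\Phi(\xi)|\ge ct^a .$$

No derivative with respect to $p$ appears.

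**Theorem 2.2.** *Assume Hypothesis 2.1 with $D>2\dim K$, and let $0<\theta<(D-2\dim K)/(3aD)$. For almost every $\xi$ there is $C(\xi)<\infty$ such that*
$$\operatorname{dist}(p,q)\le C(\xi)\,|F(p,\xi)-F(q,\xi)|^\theta,\qquad p,q\in K.\tag{2.1}$$
*The best constant satisfies $\mathbb P(C(\xi)>T)=O(1/T)$ as $T\to\infty$.*

Conversely, if (2.1) holds for a single $\xi$, then $K$ is a Hölder image of a bounded subset of $\mathbb R^m$, so $\dim K\le m/\theta$.

The theorem rests on the following lemma, which we also use for infinite-dimensional priors.

**Lemma 2.3.** *Let $\varepsilon>0$ and $0<\delta\le1\le M$. Let $\mathcal F$ be a family of $C^2$ maps $[-1,1]^D\to\mathbb R^m$ with $\|\Phi''\|\le M$. Suppose that $\mathcal F$ is a union of $\mathcal N$ sets of diameter at most $\varepsilon$ in the uniform norm. Then the set of points $\eta$ at which some $\Phi\in\mathcal F$ satisfies*
$$|\Phi(\eta)|\le\varepsilon,\qquad |\Phi'(\eta)v|\ge\delta|v|\quad\text{for all }v\in\mathbb R^D\tag{2.2}$$
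*has outer measure at most $\mathcal N(C_DM\varepsilon/\delta^2)^D$.*

### 2.2. Reconstruction

Estimate (2.1) gives a global reconstruction method. Given $y$ with $|y-F(p,\xi)|\le\delta$, let $\hat p$ minimize $|y-F(\cdot,\xi)|$ over a $\delta$-net of $K$. Then $|F(\hat p,\xi)-F(p,\xi)|\le(L+2)\delta$, so $\operatorname{dist}(\hat p,p)=O(\delta^\theta)$. The net can be chosen of size polynomial in $1/\delta$.

## 3. Stability and uniqueness for two nonlinear inverse problems

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded Lipschitz domain with connected boundary. Fix open sets $\Omega'\Subset\Omega''\Subset\Omega$.

Choose $0\le\psi\in C_c^\infty((-1,1)^d)$ with $\sum_{k\in\mathbb Z^d}\psi(\cdot-k)=1$, and put $\psi_{jk}(x)=\psi(2^jx-k)$. For any $s>1$ and $\kappa>0$, define
$$\beta=\kappa\sum_{j\ge0}2^{-sj}\sum_k\xi_{jk}\psi_{jk}.$$
We keep only the terms whose supports meet $\Omega$, and enumerate them by increasing $j$. The *background* is $b+\beta$, where $b$ is a fixed Lipschitz function on $\mathbb R^d$.

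We have $|\beta|\le2\kappa$, and $\|\beta\|_{C^l}=O(\kappa)$ for every integer $l<s$. In particular, the backgrounds to which our theorems apply come arbitrarily close to $b$ in any given $C^l$ norm.

### 3.1. The Calderón problem

Consider the equation $\operatorname{div}(\sigma\nabla u)=0$ in $\Omega$. We first take the resistivity to be
$$1/\sigma=b+\beta+p,$$
and denote the corresponding Dirichlet-to-Neumann map by $\Lambda_p$.

**Theorem 3.1.** *Let $K\subset L^\infty(\mathbb R^d)$ be a bounded set of functions supported in $\Omega'$, with $b+p\ge3\kappa$ in $\Omega$. Suppose that $K$ has finite dimension $n$ for the $L^1$ distance, and that one of the following holds:*

- *(a) $d=2$ and $K$ is bounded in $BV$;*
- *(b) for some $N$, every $p\in K$ is $N$-Lipschitz on each cell of an arrangement of $N$ hyperplanes, which may depend on $p$.*

*Let $f_1,\dots,f_m\in H^{1/2}(\partial\Omega)$ be linearly independent modulo constants, with $m>C_0n$. Here $C_0$ depends only on $d$ and on the bounds for $\sigma$. Then there is $\theta>0$ such that, for almost every $\xi$,*
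$$\|p-q\|_{L^1}\le C(\xi)\max_{i,j}|\langle(\Lambda_p-\Lambda_q)f_i,f_j\rangle|^\theta,\qquad p,q\in K.$$

The voltages may all be supported in an arbitrarily small patch. In (b) there is no condition on angles, distances or volumes.

For uniqueness, finite dimension can be dropped. Let $\mathcal P$ be the class of bounded functions $p$, compactly supported in $\Omega$, with the following property. There is a closed set $Z$ with $\mathcal H^{d-1}(Z)=0$ such that, near each point of $\Omega\setminus Z$,
$$p=p^+\ \text{ on }\{\varphi>0\},\qquad p=p^-\ \text{ on }\{\varphi<0\},$$
where $\varphi$ is $C^\infty$, $\nabla\varphi\ne0$, and $p^\pm$ are real analytic in a full neighbourhood of the point. Thus the interfaces need not be analytic, and $Z$ contains their edges and junctions.

Fix one of the functions $\Theta(t)=t$, $e^t$ or $1/t$, and write $\sigma_p=\Theta(b+\beta+p)$.

**Theorem 3.2.** *For almost every $\xi$ the following holds. Let $p,q\in\mathcal P$ be such that $\sigma_p,\sigma_q$ are bounded above and below by positive constants. Let $u,v\in H^1(\Omega)$ solve*
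$$\operatorname{div}(\sigma_p\nabla u)=0,\qquad\operatorname{div}(\sigma_q\nabla v)=0,$$
*with $u$ nonconstant. If $u=v$ and $\sigma_p\partial_\nu u=\sigma_q\partial_\nu v$ on a nonempty open set $\Gamma\subset\partial\Omega$, then $p=q$.*

The exceptional set does not depend on $p$, $q$, $u$, $v$ or $\Gamma$.

### 3.2. The Gel'fand–Calderón problem

Now let $\partial\Omega$ be smooth, and let $\Lambda_p$ denote the Dirichlet-to-Neumann map of $-\Delta+b+\beta+p$.

**Theorem 3.3.** *Let $K\subset L^\infty(\Omega)$ be a bounded set of functions supported in $\Omega'$, with $b+p\ge3\kappa$. Suppose that $K$ has finite dimension $n$ for the $H^{-1}(\Omega)$ distance. Let $f\in C^\infty(\partial\Omega)$ be positive, and let $g_1,\dots,g_m\in C^\infty(\partial\Omega)$ be linearly independent, with $m>2n$. Then there is $\theta>0$ such that, for almost every $\xi$,*
$$\|p-q\|_{H^{-1}}\le C(\xi)\max_i|\langle(\Lambda_p-\Lambda_q)f,g_i\rangle|^\theta,\qquad p,q\in K.$$

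Together with the converse of Theorem 2.2, this characterizes the priors that are Hölder stable from finitely many measurements in almost every background: they are those of finite dimension. If $K$ is bounded in $BV$, mollification gives $\|p-q\|_{L^1}\le C\|p-q\|_{H^{-1}}^{1/2}$, so stability also holds in $L^1$.

## 4. Examples

**Degenerate polyhedra.** Let $K$ consist of the sums $\sum_{i\le N}\lambda_i\chi_{T_i}$, where $\lambda_i\in[0,1]$ and the $T_i$ are arbitrary simplices in a fixed closed ball of $\Omega'$. The simplices may flatten, shrink, touch or overl&#8203;ap. The parametrization is Lipschitz into $L^1$, so $\dim K\le N(d^2+d+1)$, and Theorem 3.1 applies whenever $b\ge3\kappa$. The exponent cannot be $1$: translating a simplex of size $\ell$ by $\ell$ changes $p$ by an amount of order $\ell^d$ in $L^1$, and the data by $o(\ell^d)$.

**Colliding balls.** The analogous sums over $N$ arbitrary balls depend on their parameters in a Lipschitz way in $H^{-1}$, by the trace inequality in $W^{1,1}$. By Theorem 3.3, $2N(d+2)+1$ readings of one experiment determine them stably.

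**The count is optimal.** The $n$-skeleton of the $(2n+2)$-simplex has no continuous injection into $\mathbb R^{2n}$, by the van Kampen–Flores theorem [26]. It can be realized as a set of potentials in a space of dimension $2n+3$. Hence $m=2n$ does not suffice in Theorem 3.3.

**Exceptional backgrounds exist.** For the zero background potential in a ball, Mandache [21] gives pairs $p_j,q_j$, bounded in $C^1$, such that
$$\|p_j\|_\infty,\ \|q_j\|_\infty\le2^{-j}=\|p_j-q_j\|_\infty,$$
while the full Dirichlet-to-Neumann maps differ by at most $\exp(-2^{cj})$. These potentials form a set of dimension zero on which Hölder stability fails.

For a constant background conductivity, the neutral coated ball of Hashin and Shtrikman [16] leaves the solution $u=x_1$ unchanged outside the ball. So the conclusion of Theorem 3.2 fails there too.

## 5. Proofs: abstract results

*Proof of Lemma 2.3.* Divide the cube into at most $(C_DM/\delta)^D$ subcubes of diameter at most $\delta/M$. Fix one subcube and one of the $\mathcal N$ sets of maps. Suppose that $(\Phi,\eta)$ and $(\tilde\Phi,\tilde\eta)$ satisfy (2.2), with both maps in this set and both points in this subcube. Then $|\Phi(\tilde\eta)|\le2\varepsilon$, and Taylor's formula gives
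$$3\varepsilon\ge|\Phi(\tilde\eta)-\Phi(\eta)|\ge\tfrac\delta2|\tilde\eta-\eta|.$$
Hence all such points lie in one ball of radius $6\varepsilon/\delta$. Summing over the subcubes and the sets proves the claim. ∎

*Proof of Theorem 2.2.* We may assume $\operatorname{diam}K\le1$. Choose $n'>\dim K$ with $(D-2n')/\theta>3aD$.

For $t,\varepsilon\in(0,1]$, let $E(t,\varepsilon)$ be the event that $|F(p,\xi)-F(q,\xi)|<\varepsilon$ for some $p,q$ with $\operatorname{dist}(p,q)\ge t$. This event is open. At each of its points, Hypothesis 2.1(3) provides $D$ indices, chosen among at most $Ct^{-aD}$ possibilities. Since the derivatives are bounded, the Jacobian in these $D$ variables has least singular value at least $c't^a$.

Fix such a group of variables and freeze all the others. The maps $F(p,\cdot)-F(q,\cdot)$ then form a family as in Lemma 2.3, with $\mathcal N\le C\varepsilon^{-2n'}$. By Fubini's theorem and a sum over the groups,
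$$\mathbb P(E(t,\varepsilon))\le C\varepsilon^{D-2n'}t^{-3aD}.$$

If (2.1) fails with a constant $T\ge2$, then $E(t,(2t/T)^{1/\theta})$ occurs for some dyadic $t\le1$. The resulting geometric series converges, and its sum is at most $CT^{-(D-2n')/\theta}\le C/T$. ∎

## 6. The Calderón problem with a finite-dimensional prior

### 6.1. Preliminaries

We use three standard facts on solutions of $\operatorname{div}(\sigma\nabla u)=0$.

- Solutions are locally Hölder continuous, with bounds depending only on the ellipticity.
- By Meyers' theorem [22], there is $\bar p>2$, depending only on $d$ and the ellipticity, such that the $L^{\bar p}$ mean of $|\nabla u|$ on a ball is bounded by a constant times its $L^2$ mean on the double ball. Moreover, on any ball the $H^1_0$ solution of $\operatorname{div}(\sigma\nabla w)=\operatorname{div}G$ satisfies $\|\nabla w\|_{\bar p}\le C\|G\|_{\bar p}$.
- Unique continuation holds when $\sigma$ is Lipschitz [14].

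Unique continuation also holds across a smooth interface between two Lipschitz pieces. Indeed, a solution that vanishes on one side solves the equation whose coefficient is a Lipschitz extension from the other side. We also recall that a closed $\mathcal H^{d-1}$-null set does not disconnect a domain.

For the rest of this section we assume the hypotheses of Theorem 3.1. In both cases $K$ is bounded in $BV$. We identify the span of the $f_i$ with $\mathbb R^m$. Constants $C,c,\alpha>0$ may change from line to line. They are uniform in $\xi$, in $p,q\in K$, and in unit boundary data $f$ from this span.

Let $\tau_z$ denote translation by $z$. Then $\|\tau_z\sigma-\sigma\|_{L^1}\le C|z|$ locally, and
$$\operatorname{div}\big(\sigma\nabla(\tau_zu-u)\big)=\operatorname{div}\big((\sigma-\tau_z\sigma)\tau_z\nabla u\big).$$
The estimates of Caccioppoli and Meyers give, for each $\chi\in C_c^\infty(\Omega)$,
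$$\|\tau_z(\chi\nabla u)-\chi\nabla u\|_{L^2}\le C_\chi|z|^\alpha.\tag{6.1}$$
The same holds for the current $J=\sigma\nabla u$.

**Lemma 6.1.** *Let $d\mu=\sigma|\nabla u|^2dx$. There is $r_0>0$ such that, for $x\in\overline{\Omega''}$ and $r\le r_0$,*
$$\mu(B(x,2r))\le C\mu(B(x,r)),\qquad\mu(B(x,r))\ge cr^C.$$

The proof is in the appendix.

### 6.2. Stability from interior data

Uniqueness from the magnitude of one current is known for regular conductivities [23]. We need a quantitative version that allows discontinuities and critical points.

**Lemma 6.2.** *Let $J_p,J_q$ be the currents produced by the same unit datum $f$. Then*
$$\|p-q\|_{L^1}\le C\epsilon^c,\qquad\text{where }\epsilon=\big\||J_p|^2-|J_q|^2\big\|_{L^1(\Omega')}.$$

*Proof.* We may assume $\epsilon\le1$. Write $\rho_p,\rho_q$ for the resistivities, and put
$$h=p-q,\qquad w=u_p-u_q\in H^1_0(\Omega),\qquad e=J_p-J_q.$$

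*Step 1: the currents are close.* We have
$$\nabla w=\tfrac12(\rho_p+\rho_q)e+\tfrac12h(J_p+J_q)=hJ_p+\rho_qe.\tag{6.2}$$
Since $\int e\cdot\nabla w=0$, the first expression gives
$$\int_\Omega(\rho_p+\rho_q)|e|^2=-\int_{\Omega'}h\,(|J_p|^2-|J_q|^2).$$
Thus $\|e\|_{L^2}\le C\epsilon^{1/2}$.

*Step 2: the potentials are close.* Take $0\le\chi\le1$ in $C_c^\infty(\Omega)$, equal to $1$ outside a thin boundary strip. Outside $\Omega'$ we have $\nabla w=\rho_qe$. Poincaré's inequality near $\partial\Omega$ then gives $\|w\nabla\chi\|_{L^2}\le C\epsilon^{1/2}$.

Consider the field $E=\chi w^2\nabla u_p$. Since $J_p$ is parallel to $\nabla u_p$, (6.2) yields
$$\operatorname{curl}E=(2\chi w\rho_qe+w^2\nabla\chi)\wedge\nabla u_p,\qquad\|\operatorname{curl}E\|_{L^1}\le C\epsilon^{1/2}.$$

The total flux of $J_p$ through $\partial\Omega$ vanishes, and $\partial\Omega$ is connected. By solving a Neumann problem between $\Omega$ and a large ball, we extend $J_p$ to a divergence-free field $\tilde J$ on $\mathbb R^d$, supported in that ball and bounded in $L^2$. Its Fourier transform at $\zeta$ is bounded and orthogonal to $\zeta$.

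Apply Plancherel's formula to $\int E\cdot\tilde J$. For $|\zeta|\le R$ the integrand is at most $C\epsilon^{1/2}/|\zeta|$. By (6.1) and the Hölder continuity of $w$, the $L^2$ norm of $\hat E$ on $|\zeta|>R$ is at most $CR^{-\alpha}$. Hence
$$\int\chi w^2\sigma_p|\nabla u_p|^2=\int E\cdot\tilde J\le C(R^{d-1}\epsilon^{1/2}+R^{-\alpha}),$$
which is at most $C\epsilon^c$ for a suitable $R$.

By (6.2), $\|\nabla(\chi w^2)\|_{L^2}\le C\epsilon^c$. Poincaré's inequality then gives $\|\chi w\|_{L^2}\le C\epsilon^c$. Interpolating with (6.1), we get $\|\nabla(\chi w)\|_{L^2}\le C\epsilon^c$. Using (6.2) once more,
$$\int h^2|J_p|^2\le C\epsilon^c.\tag{6.3}$$

*Step 3: removing the weight.* Let $t=\|h\|_{L^1}>0$ and fix a small constant $\delta_0$. Divide $\mathbb R^d$ into cubes $Q$ of side $\ell$, and let $h_Q$ be the mean of $h$ on $Q$. The $BV$ bound gives $\sum_Q\int_Q|h-h_Q|\le C\ell$. If $\ell$ is a small multiple of $\delta_0t$, there is therefore a cube with
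$$|h_Q|\ge ct,\qquad\int_Q|h-h_Q|\le\delta_0|h_Q||Q|.$$
On this cube $|h|\ge|h_Q|/2$, except on a set of measure at most $2\delta_0|Q|$. By Meyers' estimate and doubling, that set carries at most half of $\mu(Q)$ when $\delta_0$ is small. Thus
$$\int h^2|J_p|^2\ge ct^2\mu(Q)\ge ct^C,$$
and (6.3) concludes the proof. ∎

### 6.3. Proof of Theorem 3.1

Let $F(p,\xi)$ be the matrix $(\langle\Lambda_pf_i,f_l\rangle)_{i,l}$. Use the distance $\|p-q\|_{L^1}^{\alpha_0}$, where $\alpha_0=1-2/\bar p$. For this distance $\dim K=n/\alpha_0$.

Condition (1) of Hypothesis 2.1 follows from Alessandrini's identity and Meyers' estimate. Condition (2) follows by differentiating the weak formulation. We verify (3) with $D=\lfloor2n/\alpha_0\rfloor+1$. Taking $C_0=4d/\alpha_0$, we have $m>2d(D-1)$.

Let $J_p^i$ be the current produced by $f_i$, and put
$$W(x)=\big(J_p^i\cdot J_p^l-J_q^i\cdot J_q^l\big)_{i,l}.$$
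This matrix has rank at most $2d$ at every point. For $\Phi=F(p,\cdot)-F(q,\cdot)$ and $\ell=2^{-j}$,
$$\frac{\partial\Phi}{\partial\xi_{jk}}=-\kappa\ell^{s+d}w_k,\qquad w_k=\ell^{-d}\int\psi_{jk}W.$$

Take $\ell$ small, and consider the $k$ for which $\operatorname{supp}\psi_{jk}$ meets $\Omega'$. Put $e_k=\ell^{-d}\int\psi_{jk}|W-w_k|$. By (6.1), $\sum_k\ell^de_k\le C\ell^\alpha$.

Call $k$ *good* if $e_k\le\ell^{\alpha/2}$. For good $k$, the matrix $w_k$ is within $\ell^{\alpha/2}$ of some value $W(x_k)$. The supports of the other bumps have total measure at most $C\ell^{\alpha/2}$. By Meyers' estimate, the integral of $|W|$ over them is at most $C\ell^c$.

Choose good indices $k_1,\dots,k_D$ successively, each maximizing the distance from $w_k$ to the span of the matrices already chosen. These distances are nonincreasing. Let $\delta$ be the last one, with $\delta=0$ if the process stops early. By maximality, all Gram–Schmidt coefficients have modulus at most one. Hence every good $w_k$ is within $\delta$ of a combination of $w_{k_1},\dots,w_{k_{D-1}}$ with coefficients bounded by $C_D$.

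Since $m>2d(D-1)$, some unit vector $f$ lies in the kernels of all the $W(x_{k_i})$, $i<D$. Then $|f^Tw_kf|\le\delta+C\ell^{\alpha/2}$ for every good $k$. Summing over $k$ gives
$$\|f^TWf\|_{L^1(\Omega')}\le C(\delta+\ell^c).$$

By Lemma 6.2 the left side is at least $ct^C$, where $t=\|p-q\|_{L^1}$. Choosing $\ell$ comparable to a small multiple of a large power of $t$, we get $\delta\ge ct^C$.

The exterior product of the $D$ selected derivatives has norm at least $(\kappa\ell^{s+d}\delta)^D$, and their indices are at most $C\ell^{-d}$. This proves (3), and Theorem 2.2 applies. ∎

## 7. The Calderón problem with one measurement

We show that two solutions cannot agree on one side of an interface behind which the coefficients differ. At a small scale $r$, all possible interfaces, coefficients and solutions can be described accurately by $r^{-C}$ alternatives. The background, on the other hand, supplies as many independent conditions as we wish.

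### 7.1. Counting local solutions

The next lemma uses the determinant argument of Colding and Minicozzi [12].

**Lemma 7.1.** *For $a,\lambda\ge1$ there is $n_1=n_1(a,\lambda,d)$ with the following property. Let $T=2^lR$ with $l\ge1$ an integer, and let $\lambda^{-1}\le\sigma\le\lambda$ on $B_T$. Then the space of $H^1(B_T)$ solutions modulo constants has a closed subspace of codimension at most $n_1$ on which*
$$\|\nabla v\|_{L^2(B_R)}\le\lambda(R/T)^a\|\nabla v\|_{L^2(B_T)}.$$

*Proof.* Put $\mathcal E_t(v)=\int_{B_t}\sigma|\nabla v|^2$ and $\vartheta=4^{-2a}$. Require $v$ to have the same mean on all the cubes of a fine grid covering $B_{3t/2}$. By the inequalities of Poincaré and Caccioppoli, this gives $\mathcal E_t\le\vartheta\mathcal E_{2t}$ on a subspace of codimension at most $n_0=n_0(a,\lambda,d)$.

Suppose that $\mathcal E_R>\vartheta^{l/2}\mathcal E_T$ on a space of dimension $2n_0$. On that space, the determinant of $\mathcal E_t$ relative to $\mathcal E_{2t}$ is at most $\vartheta^{n_0}$. So the determinant of $\mathcal E_R$ relative to $\mathcal E_T$ is at most $\vartheta^{n_0l}$, a contradiction. The spectral theorem gives the claim with $n_1=2n_0$. ∎

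### 7.2. No smooth interface is invisible

**Proposition 7.2.** *For almost every $\xi$ the following holds. Let $B\Subset\Omega$ be a ball centred at $x_0$, let $\nu\ge0$ be an integer, and let $\varphi,g,p_0,p_1,p_2\in C^\infty(\overline B)$ satisfy*
$$\varphi(x_0)=0,\qquad\nabla\varphi\ne0\ \text{ and }\ g\ne0\ \text{ on }\overline B,\qquad p_1-p_2=\varphi^\nu g.$$
*Assume that the three functions $\Theta(b+\beta+p_i)$ are positive and continuous on $\overline B$. For $j=1,2$ put*
$$\sigma_j=\Theta(b+\beta+p_0)\ \text{ on }\{\varphi>0\},\qquad\sigma_j=\Theta(b+\beta+p_j)\ \text{ on }\{\varphi<0\}.$$
*If $u_j\in H^1(B)$ solve $\operatorname{div}(\sigma_j\nabla u_j)=0$ and agree on $\{\varphi>0\}$, then $\nabla u_1(x)\to0$ as $x\to x_0$ from that side.*

*Proof.* Near $x_0$ the solutions are $C^{1,\alpha}$ up to the interface from each side [20], so the limit $e$ of the gradient exists. Call a configuration with $e\ne0$ a *violation*.

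Fix $\nu$ and a strict ellipticity bound $\lambda$, and put
$$A=2\nu+2s+d+1.$$
An integer $k=k(A,\lambda,d)$ will be chosen in Step 3. Shrinking $B$ and taking a countable union, it suffices to exclude violations for which a fixed constant bounds the following quantities:

- the $C^k$ norms of $\varphi,p_0,p_1,p_2$;
- the sup norms of $\nabla u_j$, $1/g$ and $1/|\nabla\varphi|$;
- the reciprocals of $|e|$ and of the radius of $B$.

Multiplicative constants below may depend on this bound and on an integer $D$ chosen at the end. Exponents denoted by $C_*$ do not depend on $D$. The events considered are projections of Borel sets, so they are measurable.

*Step 1: a map of $D$ variables.* Let $r$ be a small power of $1/4$, and let $z\in r\mathbb Z^d$ be a nearest point to $x_0$. We work in the variable $y=(x-z)/r$ on the ball $B_T$, with $T=r^{-1/2}$. Put
$$v_j(y)=T^{-d/2}r^{-1}u_j(z+ry).$$
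Then $\nabla v_j$ is bounded in $L^2(B_T)$ and in $L^{\bar p}(B_T)$.

Choose $D$ points of $\mathbb Z^d$ such that the closed cubes of side $2$ centred at them are disjoint. We also require the cubes to lie on the positive side of the rescaled tangent plane at $x_0$, at distance at least $1$ from it. They can be taken inside $B_R$, where $R$ is a power of $2$ depending only on $D$ and $d$. For small $r$ they lie in $\{\varphi>0\}$.

Let $\psi_1,\dots,\psi_D$ be the corresponding translates of $\psi$. They occur in $\beta$ with coefficients $\kappa r^s\eta_i^*$, where the $\eta_i^*$ are $D$ of the coordinates of $\xi$. There are $O(r^{-d})$ choices of $z$ and of the cubes. Fix one, and freeze all other coordinates of $\xi$.

For $\eta\in[-1,1]^D$, let $\beta^\eta$ and $\sigma_j^\eta$ be obtained by replacing $\eta^*$ with $\eta$. Let $v_j^\eta$ solve the equation for $\sigma_j^\eta$ in $B_T$, with the boundary values of $v_j$. Define
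$$\Phi_i(\eta)=\int\psi_i\,\Theta'(b+\beta^\eta+p_0)\big(|\nabla v_1^\eta|^2-|\nabla v_2^\eta|^2\big)\,dy,\qquad i=1,\dots,D.$$
Then $\Phi(\eta^*)=0$, and energy estimates give $\|\Phi''\|\le C$. Let $\mathcal F$ be the family of all maps obtained in this way, from all values of $\eta^*$ and all violations.

*Step 2: the Jacobian is nondegenerate.* For a field $X$, let $G_jX\in H^1_0(B_T)$ solve $\operatorname{div}(\sigma_j\nabla G_jX)=\operatorname{div}X$. Put
$$X_i=\psi_i\,\Theta'(b+\beta+p_0)\,(\nabla u_1)(z+ry).$$
Since $v_1=v_2$ on the cubes, differentiation gives, for $t\in\mathbb R^D$ and $X=\sum t_iX_i$,
$$t\cdot\Phi'(\eta^*)t=2\kappa r^{s+d/2}\int X\cdot\nabla(G_2-G_1)X.$$

The difference $\sigma_1-\sigma_2$ has one sign, and by symmetry we may assume $\sigma_1\ge\sigma_2$. Using $G_1X$ as a competitor in the variational principle for $G_2X$, we obtain
$$\int X\cdot\nabla(G_2-G_1)X\ge\int(\sigma_1-\sigma_2)|\nabla G_1X|^2\ge cr^\nu\int_{B^-}|\nabla G_1X|^2.$$
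Here $B^-$ is a unit ball on the negative side, at distance $1$ from the tangent plane and at bounded distance from the origin.

We claim that the last integral is at least $c|t|^2$ for small $r$. Otherwise, take a sequence with $r\to0$ and $|t|=1$ along which it tends to zero. Passing to a subsequence, we get a weak limit $\nabla\zeta\in L^2(\mathbb R^d)$ that vanishes on $B^-$ and satisfies
$$\operatorname{div}(\sigma_\infty\nabla\zeta)=\operatorname{div}\Big(\sum_it_i\psi_i\,e'\Big).$$
Here $e'\ne0$ is a constant vector, $|t|=1$, and $\sigma_\infty$ is constant on each side of a hyperplane.

By unique continuation, $\zeta$ is constant outside the cubes. Test the equation with a function equal to $e'\cdot y$ near the $i$-th cube and to zero near the others. This gives $t_i|e'|^2\int\psi=0$ for every $i$, a contradiction.

Thus $\Phi'(\eta^*)$ has least singular value at least
$$\delta=cr^{\nu+s+d/2}.\tag{7.1}$$

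*Step 3: covering $\mathcal F$.* Classify the violations by the Taylor polynomials of degree $k-1$ of $\varphi,p_0,p_1,p_2$ at $z$, with coefficients rounded to precision $r^{k/2}$. There are at most $Cr^{-C_*}$ classes. Within a class these functions differ by $O(r^{k/2})$ on $B(z,\sqrt r)$.

Choose a representative of the class, with coefficients $\bar\sigma_j^\eta$. Since $|\nabla\varphi|$ is bounded below,
$$\|\sigma_j^\eta-\bar\sigma_j^\eta\|_{L^1(B_T)}\le Cr^{k/2-d}.$$
Let $\bar v_j^\eta$ solve the equation for $\bar\sigma_j^\eta$, still with the boundary values of $v_j$. Meyers' estimate, applied to $v_j^\eta-v_j$, bounds $\nabla v_j^\eta$ in $L^{\bar p}(B_T)$. Therefore
$$\|\nabla(v_j^\eta-\bar v_j^\eta)\|_{L^2}\le C\|(\sigma_j^\eta-\bar\sigma_j^\eta)\nabla v_j^\eta\|_{L^2}\le Cr^A,$$
provided $k$ is large in terms of $A$, $\lambda$ and $d$. So $\Phi$ is uniformly within $Cr^A$ of the map $\bar\Phi$ built from the representative coefficients and the $\bar v_j^\eta$.

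The function $\bar v_j^\eta-\bar v_j^0\in H^1_0(B_T)$ solves an equation whose source involves only $\nabla\bar v_j^0|_{B_R}$. Hence $\bar\Phi$ is determined by the pair $\nabla\bar v_1^0,\nabla\bar v_2^0\in L^2(B_R)$, and depends on it in a Lipschitz way.

Apply Lemma 7.1 to $\bar\sigma_j^0$ with $a=4A$. For small $r$, each of these two gradients lies within $Cr^A$ of a bounded subset of a space of dimension at most $n_1$. That space depends only on the class, and $n_1$ does not depend on $R$ or $D$. It follows that $\mathcal F$ is a union of at most $Cr^{-C_*}$ sets of diameter at most $Cr^A$.

*Step 4: conclusion.* By Lemma 2.3, (7.1) and Fubini's theorem, the probability that a violation exists is at most
$$Cr^{-d-C_*}(r^A/\delta^2)^D\le Cr^{D-d-C_*}$$
for all small $r$. Choose $D>d+C_*$ and let $r\to0$. ∎

### 7.3. Proof of Theorem 3.2

Fix $\xi$ as in Proposition 7.2. Let $\Omega_0$ be $\Omega$ with the exceptional sets $Z$ of $p$ and $q$ removed. It is connected. By unique continuation, $u$ is not constant on any open set.

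Let $U$ be the open set of points of $\Omega_0$ near which $p=q$ and $u=v$ almost everywhere. Both $p$ and $q$ vanish near $\Gamma$, so uniqueness for the Cauchy problem shows that $U\ne\emptyset$. It remains to prove that $U$ is closed in $\Omega_0$.

*A single interface.* Suppose that a smooth hypersurface $\Sigma=\{\varphi=0\}$ divides a small ball into two connected parts, on each of which $p$ and $q$ agree with functions analytic in the ball. Suppose that $U$ meets the positive part. Then $U$ contains that part, by analyticity and unique continuation.

Assume that $p^-\not\equiv q^-$. Their difference is analytic, so it vanishes to finite order at each point of $\Sigma$. Let $\nu$ be the least of these orders. Near a point where it is attained, $p^--q^-=\varphi^\nu g$ with $g$ smooth and nonvanishing.

By Proposition 7.2, the one-sided gradient of $u$ vanishes on an open piece of $\Sigma$. Uniqueness for the Cauchy problem then makes $u$ constant on an open set, which is impossible. Hence $p^-=q^-$, and unique continuation gives $u=v$ in the whole ball.

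*The general case.* Let $x\in\overline U\cap\Omega_0$. In a small ball $B$ about $x$, describe $p$ and $q$ by smooth hypersurfaces $\Sigma_p,\Sigma_q$ through $x$. If $p$ or $q$ is analytic near $x$, any hypersurface will do.

Let $S$ be the boundary of $\Sigma_p\cap\Sigma_q$ relative to $\Sigma_p$. It is closed and nowhere dense in $\Sigma_p$, so $B\setminus S$ is connected. Near each point of $B\setminus S$, the set $\Sigma_p\cup\Sigma_q$ is either empty or a single smooth hypersurface. By the previous case, $U$ is relatively closed in $B\setminus S$, and hence contains it. Since $S$ has measure zero, $x\in U$. ∎

## 8. The Gel'fand–Calderón problem

We assume the hypotheses of Theorem 3.3. Let $g$ be a unit vector in the span of the $g_i$. Denote by $u_p$ and $v_p$ the solutions for the potential $b+\beta+p$ with boundary values $f$ and $g$. They are uniformly bounded in $W^{2,2d}(\Omega)\subset C^{1,1/2}(\overline\Omega)$. By comparison with a constant potential, $u_p\ge c>0$. Moreover,
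$$\int_{B(x,\ell)}|v_p|\ge c\ell^C\qquad\text{for }x\in\overline{\Omega''}\text{ and small }\ell.\tag{8.1}$$
For one fixed radius, this follows from weak-$*$ compactness of the potentials and unique continuation. The doubling inequality for bounded potentials [14] extends it to smaller radii.

**Lemma 8.1.** *Let $W_g=u_pv_p-u_qv_q$. Then $\|p-q\|_{H^{-1}}\le C\|W_g\|_\infty^c$.*

*Proof.* Put $\epsilon=\|W_g\|_{C^1}$. By interpolation $\epsilon\le C\|W_g\|_\infty^{1/3}$. Let
$$\phi=\log(u_p/u_q)\in H^1_0(\Omega),\qquad P=u_pv_p.$$
Subtracting the identities $\operatorname{div}(v\nabla u)=\frac12\Delta(uv)$ for the two potentials gives
$$\operatorname{div}(P\nabla\phi)=\operatorname{div}\big(\tfrac12\nabla W_g-W_g\nabla\log u_q\big).\tag{8.2}$$

Let $\mathsf T(t)=\max(-1,\min(1,t))$ and $0<\tau\le1$. Green's formula gives
$$\int_{\{|P|<\tau\}}|\nabla P|^2=\tau\int\nabla P\cdot\nabla\big(\mathsf T(P/\tau)\big)\le C\tau.$$
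Test (8.2) with $\phi\,\mathsf T(P/\tau)$. Since $P\,\mathsf T(P/\tau)\ge|P|-\tau$, we get
$$\int|P||\nabla\phi|^2\le C(\epsilon/\tau+\tau^{1/2}).$$
For a suitable $\tau$ this is at most $C\epsilon^{1/3}$.

Let $M=\sup_{\Omega''}|\nabla\phi|$. By Hölder continuity, $|\nabla\phi|\ge M/2$ on a ball of radius $cM^2$. Then (8.1) gives $M\le C\epsilon^c$. Finally,
$$p-q=\Delta\phi+\nabla\phi\cdot\nabla\log(u_pu_q),$$
and this function is supported in $\Omega'$. Hence $\|p-q\|_{H^{-1}}\le CM$. ∎

*Proof of Theorem 3.3.* Let $F_i(p,\xi)=\langle\Lambda_pf,g_i\rangle$. Alessandrini's identity
$$\langle(\Lambda_p-\Lambda_q)f,g\rangle=\int(p-q)u_pv_q$$
gives Hypothesis 2.1(1) for the $H^{-1}$ distance. Condition (2) follows by differentiation. For $\Phi=F(p,\cdot)-F(q,\cdot)$ we have
$$g\cdot\frac{\partial\Phi}{\partial\xi_{jk}}=\kappa2^{-sj}\int_\Omega\psi_{jk}W_g.$$

Let $t=\|p-q\|_{H^{-1}}$. The function $W_g$ is uniformly Lipschitz and vanishes on $\partial\Omega$. By Lemma 8.1, $\|W_g\|_\infty\ge ct^C$. Choose $2^{-j}$ comparable to a small multiple of this lower bound. Then, for every unit $g$, the last display has modulus at least $ct^{C'}$ for some $k$.

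So the matrix of the derivatives at level $j$ has $m$ rows, at most $C2^{jd}$ columns, and least singular value at least $ct^{C'}$. By the Cauchy–Binet formula, one of its $m\times m$ minors has modulus at least $ct^{C''}$. This is condition (3) with $D=m>2n$, and Theorem 2.2 applies. ∎

## 9. Conclusions

In almost every background, the dimension of the prior governs Hölder stability from finitely many measurements, and one experiment determines a piecewise analytic perturbation. The following questions remain open.

- Does Hölder stability hold uniformly over degenerate polyhedra in a *constant* background? The counterexample of Section 4 does not exclude this.
- What is the best exponent $\theta$ for a given prior? We have not tried to optimize it.
- Does a single voltage suffice in Theorem 3.1, as it does in Theorems 3.2 and 3.3?
- For $d\ge3$, flatness of the interfaces in Theorem 3.1 is used only for the $BV$ bound and for Lemma 6.1. A uniform doubling estimate for semialgebraic interfaces would extend the theorem to curved inclusions.

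## Appendix A. Proof of Lemma 6.1

It suffices to prove the doubling inequality and a lower bound at one fixed radius. We write $B_r=B(x,r)$.

**Case (a).** We use the following facts from [8]. Locally, $u$ is the real part of a quasiregular map with uniformly bounded distortion. On a disc of fixed radius about $x$, this map factors as $G\circ\Psi$, where $G$ is holomorphic and $\Psi$ is a quasiconformal homeomorphism of the plane with $\Psi(x)=0$. Such homeomorphisms are uniformly quasisymmetric.

Quasiregularity passes to locally uniform limits, and a limit of our solutions has a nonconstant trace. So a limit cannot be constant on a disc. By compactness, $\mu(B_r)\ge c(r)>0$ for each fixed $r$.

Next, $\mu(B_r)$ is comparable to $\int_{\Psi(B_r)}|G'|^2$. By quasisymmetry, $\Psi(B_r)$ contains a disc $\{|\zeta|<t\}$ such that $\Psi(B_{2r})\subset\{|\zeta|<Ct\}$. The function
$$I(t)=\int_{|\zeta|<t}|G'|^2$$
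is a power series with nonnegative coefficients, so $I(Ct)/I(t)$ is nondecreasing. This ratio is bounded when $r$ is a fixed small radius, by the previous paragraph. It is therefore bounded for all smaller radii.

**Case (b).** Consider the conductivities with fixed ellipticity that are Lipschitz, with a fixed constant, on the cells of $N$ hyperplanes. This class is preserved by zooming in, and it is compact for convergence almost everywhere. Its elements have the unique continuation property. Along a convergent sequence of coefficients, solutions of bounded energy have a subsequence whose gradients converge in $L^2_{\rm loc}$.

Put $\omega(r)=\mu(B_{2r})/\mu(B_r)$.

*(i) For every $H$ there is $H'$ such that $\omega(r)\le H$ implies $\omega(r/2)\le H'$.* Rescale so that $r=1$ and $\mu(B_1)=1$. The claim follows from compactness and unique continuation.

*(ii) For every $H\ge1$ there is $\epsilon>0$ with the following property. For each coefficient $\sigma_0$ in the class that is homogeneous of degree zero about $x$, there is $T\in[H,2H]$ such that*
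$$\frac1{|B_{2r}|}\int_{B_{2r}}|\sigma-\sigma_0|\le\epsilon\ \text{ and }\ \omega(r)\le T\quad\Longrightarrow\quad\omega(r/2)\le T.$$

For solutions with coefficient $\sigma_0$, separation of variables gives $\mu(B_r)=\sum_ic_ir^{\gamma_i}$ with $c_i\ge0$. The exponents are determined by the eigenvalues of the weighted spherical operator. By the min–max principle, the number of the values $t_i=2^{\gamma_i}$ below $3H$ is uniformly bounded. Choose $T\in[H,2H]$ at distance at least $c(H)$ from all the $t_i$.

Suppose the implication fails along a sequence with $\epsilon\to0$. After rescaling, we obtain a limit solution with a homogeneous coefficient such that
$$\mu(B_1)=1,\qquad\mu(B_2)\le T,\qquad\mu(B_{1/2})\le1/T.$$
The spherical eigenvalues converge, so still $t_i\ne T$ for every $i$. But
$$\sum_ic_i\frac{(t_i-T)^2}{t_i}=\mu(B_2)-2T\mu(B_1)+T^2\mu(B_{1/2})\le0,$$
which contradicts $\sum c_i=1$.

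*(iii) For every $H\ge1$ there are $r_1$ and $H^*$ such that, if $\omega(r)\le H$ for some $r\le r_1$, then $\omega(2^{-j}r)\le H^*$ for all $j\ge0$.*

Let $d_1\ge\dots\ge d_N$ be the distances from $x$ to the hyperplanes, and put $d_0=\infty$, $d_{N+1}=0$. For radii $\varrho$ with $Ld_{i+1}<\varrho<d_i/2$, the ball $B_{2\varrho}$ meets only hyperplanes within distance $\varrho/L$ of $x$. Translate these hyperplanes through $x$, and freeze Lipschitz extensions of the pieces of $\sigma$ at $x$. This gives a homogeneous $\sigma_0$, the same throughout the range, with mean error $O(1/L+\varrho)$ on $B_{2\varrho}$.

Take $L$ large and $r_1$ small in terms of the current bound on $\omega$. By (ii), the bound at most doubles across the whole range. Then at most $\log_2L+2$ applications of (i) lead to a radius below $d_{i+1}/2$. This procedure is repeated at most $N+1$ times, which proves (iii).

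Finally, suppose that the doubling constants are unbounded along a sequence of coefficients, solutions and centres. Pass to a limit. The limit solution has a nonconstant trace, so its energy is positive on every ball. The same compactness argument gives the uniform lower bound at a fixed radius.

In a small ball about the limit centre, every hyperplane that meets the ball passes through the centre. The limit coefficient therefore has a bounded radial derivative there. For a scalar coefficient, this is all that the Rellich identity and the monotonicity of Almgren's frequency [14] require. Together with Caccioppoli's and Poincaré's inequalities, they give $\omega(r)\le H_0$ for the limit solution and all small $r$.

Fix such a dyadic radius below $r_1(2H_0)$. Along the sequence, $\omega\le2H_0$ eventually at that radius, so (iii) bounds $\omega$ at all smaller dyadic radii. At the finitely many larger dyadic radii, $\omega$ converges. This is a contradiction. ∎
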